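\documentclass[aps,prl,twocolumn,amsfonts,amsmath,amssymb,floatfix]{revtex4}

\begin{document}

\title{Self-correcting shortcut to adiabaticity for a Bose-Einstein condensate, its thermal cloud and its collective modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the frequencies of a three-dimensional harmonic trap control much more than the size of a Thomas-Fermi condensate. For any two traps and any duration, we prove that a smooth trajectory, confining at all times, yields exactly the adiabatic final state for the condensate, for a collisionless thermal cloud along all three axes, and for all collective modes up to any prescribed degree. The same trajectory cancels, to any prescribed order, the excitation of the condensate by unknown frequency errors, tilts and anharmonicities. For cylindrical traps, we also prove that the restriction to finitely many modes cannot be lifted.
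\end{abstract}

\maketitle

A slow change of the potential that holds a quantum gas has two virtues. It preserves the occupation of every mode~\cite{Kato1950}, and it works without precise knowledge of the potential. Its drawback is its duration. Shortcuts to adiabaticity~\cite{Review,Chen2010} remove this drawback, but usually at the cost of both virtues: they are tailored to a few degrees of freedom and to a known Hamiltonian.

For a Bose-Einstein condensate (BEC) in the Thomas-Fermi (TF) limit, exact shortcuts follow from scaling solutions~\cite{Scaling,Muga2009}. Schaff \emph{et al.}~\cite{Schaff,SchaffNJP} realized one that also works for the radial motion of the thermal cloud. It keeps the axial size constant, which ties the two decompression factors together, and it leaves the thermal cloud breathing axially. They attributed the residual motion of the BEC to a frequency mismatch, a tilt of the trap axes and possibly anharmonicity. Later work gave exact anisotropic shortcuts for scale-invariant gases~\cite{Papoular} and approximate scaling equations for all interaction strengths~\cite{Mishra,Marinica}. Several normal modes have been treated together by numerical optimization in ion chains~\cite{Palmero}, and anharmonicity has been treated at first order for single atoms~\cite{Lu,Sagi}. To our knowledge, no exact harmonic shortcut is known for the coupled phonon modes of a three-dimensional BEC, which a changing trap generally excites~\cite{Fedichev}. Nor do we know of one that is insensitive to trap imperfections at arbitrary order.

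In this Letter, we recover both virtues of the slow ramp, for any finite number of modes and to any finite order in the imperfections. The final trap and the duration are arbitrary, and the potential is never expelling. The proof uses recurrence arguments from geometric control~\cite{Control,Genoni} and the principle of recursive error cancellation developed for quantum gates~\cite{Composite}. The new ingredients are the group that the trap generates on the collective modes, a scaling argument that reaches all of this group in an arbitrarily short time, and a composite sequence built on its reflections.

As in Ref.~\cite{Schaff}, we consider a zero-temperature BEC and an ideal thermal gas that evolve independently. With unit atomic mass, the potential is
\begin{equation}
U(\mathbf r,t)=\frac12\sum_{j=1}^3\omega_j^2(t)\,r_j^2+g r_3+\epsilon W ,
\label{pot}
\end{equation}
where $g$ is the acceleration of gravity. The imperfection $W$ is any polynomial in $\mathbf r$ of degree at most $d$, with $d\ge2$. Its coefficients are unknown smooth functions of $\epsilon$ and of the instantaneous settings $\omega_j^2(t)$. This covers miscalibrated frequencies, a displaced center, axes that tilt during the ramp, and anharmonic terms that vary with the coil currents. In the TF limit the density $n$ and the velocity potential $\Phi$ obey
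\begin{gather}
\partial_t n+\nabla\cdot(n\nabla\Phi)=0,\nonumber\\
\partial_t\Phi+\tfrac12|\nabla\Phi|^2+U+\tilde U n=0
\label{hydro}
\end{gather}
where $n>0$, with $\tilde U$ the coupling constant. Phases are defined up to a function of time. For $N$ atoms, we choose the unit of length so that $15\tilde UN/4\pi=1$.

We prescribe smooth positive radii $R=(R_1,R_2,R_3)$, set $V=R_1R_2R_3$, and deduce the trap from
\begin{equation}
\omega_j^2=\frac1{R_j^2V}-\frac{\ddot R_j}{R_j}.
\label{omega}
\end{equation}
Constant radii correspond one-to-one to static traps. We denote those of the initial and final traps by $R^0$ and $R^f$. Let $Z$ solve $\ddot Z+\omega_3^2Z=-g$, starting at rest at $-g/\omega_3^2$. The substitution~\cite{Scaling,SchaffNJP}
\begin{gather*}
\xi_j=(r_j-\delta_{j3}Z)/R_j,\qquad \tilde Un=\rho/V,\\
\Phi=\dot Zr_3+\tfrac12\textstyle\sum_jR_j\dot R_j\xi_j^2+\theta
\end{gather*}
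turns Eqs.~(\ref{hydro}) into
\begin{align}
\dot\rho&=-\sum_jR_j^{-2}\,\partial_j(\rho\,\partial_j\theta),\nonumber\\
\dot\theta&=-\frac12\sum_jR_j^{-2}(\partial_j\theta)^2-\frac{\rho+\xi^2/2}{V}-\epsilon W,
\label{scaled}
\end{align}
with $\partial_j=\partial/\partial\xi_j$. For $\epsilon=0$, the profile $\rho_0=(1-\xi^2)/2$ with $\theta=0$ is a solution for every path $R(t)$.

The collective modes are the small deviations $\rho=\rho_0+\nu$ from this solution. They obey
\begin{equation}
\dot\nu=K\theta,\qquad \dot\theta=-\nu/V,\qquad K=\sum_j\frac{A_j}{R_j^{2}},
\label{modes}
\end{equation}
where $A_j=-\partial_j\rho_0\partial_j$. The $A_j$ are symmetric and nonnegative for the $L^2$ product on the unit ball. They do not raise the degree of a polynomial, a familiar feature of TF modes~\cite{Polynomial}. Hence the space $\mathcal P$ of polynomials of degree at most $D$ with zero mean on the ball is invariant, and so is its orthogonal complement. No truncation is involved in restricting Eqs.~(\ref{modes}) to $X=\mathcal P\oplus\mathcal P$. The matrix $K$ is positive definite on $\mathcal P$. For a matrix $A$ on $\mathcal P$, we write
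\begin{equation*}
A^+=\begin{pmatrix}0&A\\0&0\end{pmatrix},\;
A^-=\begin{pmatrix}0&0\\A&0\end{pmatrix},\;
A^\circ=\begin{pmatrix}A&0\\0&-A\end{pmatrix}.
\end{equation*}
Then $x=(\nu,\theta)$ obeys $\dot x=Y(R)x$ with $Y=K^+-I^-/V$. The propagator $M$ of this equation is symplectic, so that $\|M^{-1}\|=\|M\|$.

In a static trap, put $x=\Lambda(R)(q,q')$ with $\Lambda=\exp[\frac14(\ln VK)^\circ]$. The amplitudes $a=(q+iq')/\sqrt2$ then obey $\dot a=-i\Omega a$, where $\Omega=(K/V)^{1/2}$. Along the line $R^0+s(R^f-R^0)$, the distinct eigenvalue branches of $K$ and their projectors $\Pi_k(s)$ are analytic in $s$, even at crossings~\cite{KatoBook}. Kato's adiabatic transport~\cite{Kato1950} is the orthogonal matrix defined by
\begin{equation}
\frac{d\Gamma}{ds}=\frac12\sum_k\Big[\frac{d\Pi_k}{ds},\Pi_k\Big]\Gamma,\qquad\Gamma(0)=I .
\label{kato}
\end{equation}
It satisfies $\Gamma(s)\Pi_k(0)=\Pi_k(s)\Gamma(s)$. Up to dynamical phases, the propagator of the infinitely slow ramp is
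\begin{equation}
M_{\rm ad}=\Lambda(R^f)\,{\rm diag}\big(\Gamma(1),\Gamma(1)\big)\,\Lambda(R^0)^{-1}.
\label{Mad}
\end{equation}
It maps $a$ to $\Gamma(1)a$. Once the modes are quantized, it therefore creates no quanta and carries each initial mode to one final mode.

Our main result is the following. \emph{Given two traps, a duration $t_f>0$, and integers $D\ge1$, $d\ge2$ and $p\ge1$, there is a smooth trajectory joining the traps in the time $t_f$, with $\omega_j^2(t)>0$ throughout, that has these four properties.}
\begin{enumerate}
\item[(i)] \emph{For $\epsilon=0$, the BEC ends exactly at equilibrium, gravitational sag included.}
\item[(ii)] \emph{For $\epsilon=0$, every single-particle eigenstate ends in the eigenstate with the same three quantum numbers.}
\item[(iii)] \emph{For $\epsilon=0$, the modes of degree at most $D$ undergo exactly $M_{\rm ad}$, up to one phase per mode.}
\item[(iv)] \emph{For every $W$ of degree at most $d$, a BEC starting at equilibrium in the imperfect initial trap ends at equilibrium in the imperfect final trap, through order $\epsilon^p$ of perturbation theory.}
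\end{enumerate}
\emph{The trajectory does not depend on $N$, $\tilde U$, $g$ or $W$. Two frequencies that are equal in both traps can be kept equal at all times.}

The last sentence covers the cylindrical trap of Ref.~\cite{Schaff}. In that case one keeps two radii equal everywhere below, and replaces the two corresponding $A_j$ by their sum. By enlarging $D$, we may assume $D\ge p(d-2)+2$. The proof rests on four statements, labeled (A) to (D).

We first identify the propagators that the trap can generate. The functions $1$, $V^{-1}$ and $R_j^{-2}$ are linearly independent. Thus the matrices $Y(R)$ span the same space as $I^-$ and the $A_j^+$, and so do the derivatives $\partial Y/\partial R_j$ taken at all $R$. Let $\mathfrak g$ be the Lie algebra that they generate, and $G$ the corresponding connected matrix group. Every propagator lies in $G$.

\emph{(A) The group $G$ is semisimple and contains $M_{\rm ad}$ and $-I$. Every real multiple of the identity is the sum of two of its elements.}

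Let $\mathcal J$ be the space of symmetric matrices $A$ with $A^+\in\mathfrak g$. We use the relations
\begin{gather}
[A^+,I^-]=A^\circ,\qquad [A^\circ,I^-]=-2A^-,\nonumber\\
[A^\circ,B^+]=(AB+BA)^+,\nonumber\\
[A^\circ,B^\circ]={\rm diag}([A,B],[A,B]),
\label{brackets}
\end{gather}
which are those of the Tits-Kantor-Koecher construction~\cite{Koecher}. They show that $A^\circ$ and $A^-$ lie in $\mathfrak g$ for $A\in\mathcal J$, and that $\mathcal J$ is closed under $AB+BA$. So $\mathcal J$ contains all positive powers of $K$. Since $K$ is invertible, the Cayley-Hamilton theorem gives $I\in\mathcal J$, and $\mathcal J$ contains every function of $K$. In particular $\Lambda(R)\in G$.

Away from the finitely many crossings, $\Pi_k(s)$ is a function of $K$. By continuity, $\Pi_k$ and its derivative lie in $\mathcal J$ for all $s$. Equation~(\ref{kato}) and the last of Eqs.~(\ref{brackets}) give ${\rm diag}(\Gamma,\Gamma)\in G$, whence $M_{\rm ad}\in G$.

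Next, $\exp[\pi(I^+-I^-)]=-I$. The two elements $\exp[\pm\varphi(I^+-I^-)]$ add up to $2I\cos\varphi$, and the two elements $\exp(\pm uI^\circ)$ add up to $2I\cosh u$. Together with $-I$, this gives all real multiples of $I$.

Finally, $\mathfrak g$ contains the transposes of its generators, so it is stable under transposition and hence reductive. Its generators are commutators, since $[I^\circ,A^\pm]=\pm2A^\pm$. It is therefore semisimple, which proves (A).

We shall use two standard consequences~\cite{Knapp}. The group $G$ is closed, and each of its elements can be written $M=Qe^S$, with $Q$ in a compact subgroup of orthogonal matrices and $S\in\mathfrak g$ symmetric. Since $M$ is symplectic, $\|S\|=\ln\|M\|$.

We now show that all of $G$ can be reached without expelling potentials. Call \emph{segment} a smooth path $R(t)$ that is constant near its ends and gives $\omega_j^2>0$ in Eq.~(\ref{omega}). A \emph{loop} is a segment whose ends coincide. Any two traps are joined by a sufficiently slow segment.

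\emph{(B) Fix a trap $R^a$. Every $M\in G$ is the propagator of a loop at $R^a$ of duration at most $C(1+\ln\|M\|)$, with $C$ independent of $M$.}

Choose $t_0>0$ such that $\Omega t_0<\pi$ for all the modes of $\mathcal P$ in this trap. For a piecewise constant path of duration $t_1<t_0$, let $E\subset\mathfrak g$ be the span of the matrices
\begin{equation}
M(t)^{-1}\,\frac{\partial Y}{\partial R_j}\big(R(t)\big)\,M(t),
\label{vectors}
\end{equation}
for all $j$ and all times $t$ interior to the pieces. Take a path for which $\dim E$ is maximal. Appending short pieces cannot enlarge $E$. Hence $M(t_1)EM(t_1)^{-1}$ contains $h^{-1}(\partial Y/\partial R_j)h$, evaluated at any $R$, for every product $h$ of factors $e^{s_iY(R^{(i)})}$ with small $s_i>0$. By analyticity this holds for all real $s_i$, and so for all $h\in G$. These matrices span an ideal that contains the generators. Therefore $E=\mathfrak g$.

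Select finitely many times and indices for which the matrices~(\ref{vectors}) form a basis. Extend the path by $R^a$ up to $t_0$. Modify it on short intervals, away from the selected times, so that it is smooth and equal to $R^a$ near both ends. The selected matrices change little and still form a basis.

This path need not be confining, so consider $R^a+s[R(t)-R^a]$ instead. The determinant of the selected matrices is analytic in $s\in[0,1]$ and nonzero at $s=1$. It is thus nonzero for some arbitrarily small $s$, for which the path is a loop. A small variation of this loop changes its propagator by
\begin{equation*}
\delta M(t_0)=M(t_0)\sum_j\int_0^{t_0}M^{-1}\frac{\partial Y}{\partial R_j}M\,\delta R_j\,dt .
\end{equation*}
Narrow bumps at the selected times give $\dim\mathfrak g$ independent variations. By the inverse function theorem, loops of duration $t_0$ fill an open set $\mathcal O\subset G$, which we can take as close to $e^{t_0Y(R^a)}$ as we wish.

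Let $\varpi$ be the symplectic form. Any symplectic $M$ preserves the quadratic form $\varpi(x,Mx)$. For $M=e^{t_0Y(R^a)}$ this form is definite, because each mode is rotated by an angle in $(0,\pi)$. It remains definite for a nearby $M_*\in\mathcal O$ (this is Krein's strong stability). The powers of $M_*$ thus lie in a compact group, and return arbitrarily close to $I$. For a suitable $k\ge1$, the matrix $M_*^{-k}$ then belongs to the neighborhood $\mathcal OM_*^{-1}$ of $I$.

It follows that $\mathcal N=\mathcal OM_*^{k-1}$ is an open neighborhood of $I$, filled by loops of duration $kt_0$. As $G$ is connected, the increasing open sets $\mathcal N^m$ cover it. One of them contains the compact set formed by all the $Q$ and all the $e^S$ with $\|S\|\le1$. Any $M=Qe^S$ is a product of at most $2+\ln\|M\|$ elements of that set, which proves (B).

The logarithm in (B) is what makes short times possible. We compress the cloud, perform the loops where its internal dynamics is fast, and expand it again.

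\emph{(C) For any traps $R^a$ and $R^b$, every $M\in G$ is the propagator of segments from $R^a$ to $R^b$ of arbitrarily short duration.}

For the compression, take $R=\lambda(t)R^a$, with $\lambda$ decreasing from $1$ to a small value $\beta$. By Eq.~(\ref{omega}), this is confining if $\ddot\lambda<(\omega_j^a)^2/\lambda^4$ for all $j$. Let $\lambda$ quickly reach the velocity $-1/\beta$ with $\ddot\lambda\le0$, coast down to $2\beta$, and brake smoothly to rest at $\beta$ in a time of order $\beta^2$. During the braking, $\ddot\lambda=O(\beta^{-3})$, whereas $\lambda^{-4}\ge(2\beta)^{-4}$. For small $\beta$ this is a segment, and its duration is $O(\beta)$.

The energy $\mathcal E=\langle\theta,K\theta\rangle+\langle\nu,\nu\rangle/V$ obeys $|\dot{\mathcal E}|\le3|\dot\lambda/\lambda|\,\mathcal E$. Since $\lambda$ is monotonic, $\mathcal E$ changes at most by a factor $\beta^{-3}$. The norm of the propagator $M_{\rm in}$ is thus bounded by a fixed power of $1/\beta$. The time-reversed construction gives an expansion from $\beta R^b$ to $R^b$, whose propagator $M_{\rm out}$ obeys a similar bound.

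For the middle part, take a fixed segment from $R^a$ to $R^b$, with propagator $M_0$, followed by a loop at $R^b$ with propagator $M_1$. Rescale both by $R\to\beta R$ and $t\to\beta^{5/2}t$. This multiplies the $\omega_j^2$ by $\beta^{-5}$, so they stay positive. By Eqs.~(\ref{modes}), it conjugates the propagator by $\Delta=\exp(\frac14\ln\beta\,I^\circ)\in G$. The whole path has the propagator
\begin{equation*}
M_{\rm out}\,\Delta M_1M_0\Delta^{-1}M_{\rm in}.
\end{equation*}
This equals $M$ for one $M_1\in G$, whose norm is bounded by a fixed power of $1/\beta$. By (B), the total duration is $O(\beta)+O(\beta^{5/2}\ln\beta^{-1})$, which proves (C).

We turn to the cancellation of errors. A \emph{block} is a segment each of whose ends is $R^0$ or $R^f$, and a \emph{wait} is a constant block. We call a family of blocks \emph{complete} if it is closed under concatenation, includes the waits, and contains arbitrarily short blocks for every choice of ends and every propagator in $G$. By (C), the family of all blocks is complete.

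\emph{(D) Suppose that each imperfection assigns an error $v\in X$ to each block of a complete family, that waits have no error, and that blocks compose as the affine maps $x\mapsto Mx+v$. Then the blocks whose error vanishes for every imperfection also form a complete family.}

We need only construct short error-free blocks with a given propagator. We identify blocks with their affine maps, write $T_y$ for the translation by $y$, and use elementary blocks of duration at most $\delta$. At each of the two traps, choose a loop $P$ with propagator $-I$. It is a reflection $x\mapsto2c-x$ about an unknown point $c$, and it satisfies $PT_yP=T_{-y}$. We proceed in four moves.

First, any block $F$ can be inverted together with its error. Choose a block $B$ that runs the opposite way and has the inverse propagator. Then $FB$ is a translation, so that
\begin{equation}
F^{-1}=B\,P\,FB\,P .
\label{inverse}
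\end{equation}

Second, if a loop realizes $T_y$, then $T_{My}=FT_yF^{-1}$ is realized for any $M\in G$, by taking for $F$ a loop with propagator $M$. Concatenation adds translations. By (A), we can therefore realize $T_{f(M)y}$ for any real polynomial $f$ of degree less than $\dim X$, constants included.

Third, let $w$ be the wait of duration $\delta$. It is a linear map, and $I-w$ is invertible for small $\delta$. Direct substitution gives
\begin{equation}
P\,w\,P\,w^{-1}=T_{2(I-w)c}.
\end{equation}
The inverse of $I-w$ is a polynomial in $w$ of degree less than $\dim X$. The second move thus yields $T_{-2c}$, and $P_*=T_{-2c}P$ is the error-free reflection $x\mapsto-x$.

Fourth, take any block $F\!:x\mapsto Mx+v$. With the error-free reflections at its two ends, we have
\begin{equation}
P_*\,F\,P_*\,F^{-1}=T_{-2v}.
\end{equation}
The second move yields $T_{-v}$. The block $T_{-v}F$ has the propagator $M$ and no error.

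Every choice made here depends on propagators only, and never on $c$ or $v$. One sequence therefore works for all imperfections. The number of its elementary blocks is bounded in terms of $\dim X$ alone, so its duration tends to zero with $\delta$. This proves (D).

We apply (D) first to gravity. Since $A_j\xi_k=\delta_{jk}\xi_k$, the dipole modes decouple. For $\nu=u\,\xi_j$, Eqs.~(\ref{omega}) and (\ref{modes}) show that the displacement $z=R_ju$ obeys $\ddot z+\omega_j^2z=0$. At the ends of a block, we have $\theta=R_j\dot z\,\xi_j$. Let $Z$ start a block at equilibrium and end it with an offset $z$ and a velocity $\dot z$. We define the error as $v=(z\xi_3/R_3,\,R_3\dot z\xi_3)$. An additional initial offset evolves by the homogeneous equation, so these errors compose as required. We obtain a complete family $\mathcal B_0$ of blocks that carry $Z$ from equilibrium to equilibrium.

Within such a block, $Z(t)$ does not depend on the preceding blocks. Thus $W$ becomes a polynomial in $\xi$ of degree at most $d$, whose coefficients are determined by the block alone. The equilibrium in a static imperfect trap is $\theta=0$ and $\rho=\mu-\xi^2/2-\epsilon VW$, with $\mu$ fixed by $N$.

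Starting from this state, expand $\rho=\sum\epsilon^l\rho_l$ and $\theta=\sum\epsilon^l\theta_l$ in Eqs.~(\ref{scaled}). The quadratic terms combine degrees $d_1$ and $d_2$ into $d_1+d_2-2$. By induction, $\rho_l$ and $\theta_l$ are polynomials of degree at most $l(d-2)+2$. This does not exceed $D$ for $l\le p$.

Suppose that the blocks of a complete family $\mathcal B_{l-1}\subset\mathcal B_0$ map equilibrium to equilibrium through order $\epsilon^{l-1}$, for all $W$. Define the error $v$ of such a block as the coefficient of $\epsilon^l$ in the final state minus the final equilibrium. Waits have no error. The atom number is conserved, since the current vanishes at the edge of the cloud. Its first variation about $\rho_0$ is the integral of $\nu$ over the ball. The density part of $v$ therefore has zero mean, and $v\in X$.

If two solutions of Eqs.~(\ref{scaled}) agree through order $\epsilon^{l-1}$, all source terms cancel in their difference at order $\epsilon^l$. That difference obeys the unperturbed Eqs.~(\ref{modes}). Two successive blocks thus have the error $M_2v_1+v_2$, and (D) gives a complete family $\mathcal B_l$. After $p$ steps we reach $\mathcal B_p$.

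Choose in $\mathcal B_p$ a block from $R^0$ to $R^f$, shorter than $t_f$, with the propagator $M_{\rm ad}$. Complete it by a wait, which only adds a phase to each mode. Properties (i), (iii) and (iv) then hold by construction.

For (ii), note that $\xi_j$ is an eigenvector of $K$ for all $R$, so that $\Gamma\xi_j=\xi_j$. Its amplitude $a$ is proportional to $\omega_j^{1/2}z+i\omega_j^{-1/2}\dot z$, and it changes only by a phase. The Heisenberg equations of a single atom coincide with those of the dipole modes, gravity included. Each annihilation operator of the initial trap therefore becomes that of the final trap, up to a phase. This gives (ii) and completes the proof.

In the simplest case the trajectory can be written in closed form. Introduce $d\tau=dt/V$ and $k_j=V/R_j^2$, which are inverted by $V=k_1k_2k_3$ and $R_j=(V/k_j)^{1/2}$. The dipole modes obey $\theta''+k_j\theta=0$, where primes denote $\tau$ derivatives. The three axes then decouple, and the method of Ref.~\cite{Chen2010} applies to each of them. Take
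\begin{equation}
k_j=\eta_j^{-4}-\eta_j''/\eta_j>0,
\end{equation}
where $\eta_j(\tau)>0$ is constant near both ends and equal there to the required value of $k_j^{-1/4}$. Without gravity, any such choice gives (i) and (ii), and a slow enough choice is confining.

We now discuss the limits of the result, beginning with the cutoff $D$. \emph{No cylindrically symmetric trajectory of finite duration between two different traps leaves all the collective modes unexcited.} Let $R_1=R_3=R_\perp$ and $R_2=R_\parallel$. For $l\ge1$ and $\sigma=0$ or $1$, the surface mode $(\xi_1+i\xi_3)^l\xi_2^\sigma$ is an eigenvector of $A_1+A_3$ and of $A_2$, with eigenvalues $l$ and $\sigma$. Its amplitude obeys
\begin{equation}
\theta''+(\zeta k_\perp+\sigma k_\parallel)\theta=0,\qquad\zeta=l .
\end{equation}
Let $y_1$ and $y_2$ be the solutions with initial data $(1,0)$ and $(0,1)$. Let $\Omega_0$ and $\Omega_f$ be the initial and final frequencies in the time $\tau$. No quanta are created exactly when $y=y_1-i\Omega_0y_2$ ends with $y'=-i\Omega_fy$. The imaginary part of this condition is $\Omega_0y_2'=\Omega_fy_1$. So $\zeta=l$ must be a zero of
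\begin{equation*}
H_\sigma(\zeta)=(\zeta k_\perp^f+\sigma k_\parallel^f)\,y_1^2-(\zeta k_\perp^0+\sigma k_\parallel^0)\,y_2'^{\,2},
\end{equation*}
with $y_1$ and $y_2'$ taken at the final time.

This function is entire, and bounded by $C\exp(C|\zeta|^{1/2})$. By Jensen's formula, it either vanishes identically or has $O(\sqrt L)$ zeros in $|\zeta|\le L$. If $H_0\equiv0$, divide by $\zeta$ and set $\zeta=0$, where $y_1=y_2'=1$. This gives $k_\perp^f=k_\perp^0$.

Suppose that $H_1\equiv0$ as well. Neither $y_1$ nor $y_2'$ vanishes identically, since both are positive for large negative $\zeta$. At $\zeta=-k_\parallel^0/k_\perp^0$, the second term of $H_1$ has a zero of odd order. The first term vanishes there to even order unless $k_\parallel^f=k_\parallel^0$. The two traps must then coincide.

For different traps, one of the two families therefore has all but $O(\sqrt L)$ of its first $L$ modes excited. Since $k_\perp=R_\parallel$, the trajectories of Ref.~\cite{Schaff} are those with constant $k_\perp$. They protect the whole family $\sigma=0$, and hence excite almost all of the family $\sigma=1$.

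The other limits concern the model and the cost. Properties (ii) and (iii) refer to the ideal trap, and (iv) to the condensate. For $d=2$, which covers frequency errors and tilts, quadratic $\rho$ and $\theta$ solve the full Eqs.~(\ref{scaled}). The dynamics is then a finite system of differential equations, smooth in $\epsilon$, and the residual amplitude is rigorously $O(\epsilon^{p+1})$. For $d>2$ we claim the vanishing of the perturbative coefficients, and not the convergence of the series.

Quantum pressure, collisions and the coupling between the two components are neglected, as in Ref.~\cite{Schaff}. The composite sequences are not optimized and contain many blocks. The peak density and curvature diverge as $t_f\to0$, so the model will eventually fail in any real gas. If $t_f$ is left free, step (C) can be omitted. The trajectory then consists of slow ramps and arbitrarily weak modulations.

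In conclusion, a harmonic trap that never becomes expelling can transfer a TF condensate, an ideal thermal cloud and any finite set of collective modes exactly as an infinitely slow ramp would, in any prescribed time. The same trajectory corrects unknown polynomial imperfections to any prescribed order. Since exact solutions are now known to exist, it is natural to search numerically for short ones at small $D$ and $p$, under the constraints of a given apparatus. How the minimal duration grows with $D$ and $p$ at bounded curvature remains open.

\end{document}
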